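\documentclass[a4paper,10pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{openquiz}[theorem]{Open Problem}
\newtheorem*{definition*}{Definition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\PN}{\mathrm{P}\N}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pitts}{\mathcal{F}^*}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\bind}{\mathrm{bind}}
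\newcommand{\len}{\mathrm{len}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cons}{{:}}
\newcommand{\defn}{\textbf}

\title{Effective Sets in Subtoposes of the Effective Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

The subtoposes of Hyland's effective topos $\Eff$ \cite{hyl82} correspond to Lawvere-Tierney topologies $j$. The non-degenerate ones lie between $\Eff$ itself ($j=\mathrm{id}$) and the category of sets ($j=\neg\neg$). An undecidable set $X\subseteq\N$ may become decidable in a subtopos. Following Lee \cite{lee11}, we then call $X$ \emph{effective} in $j$, and we write $\D(j)$ for the class of all such sets. This paper determines which classes $\D(j)$ occur.

We are especially interested in the \emph{basic} topologies of \cite{lee11,lvo13}. Each is given by a single collection $\A$ of subsets of $\N$, and we write $\D(\A)$ for its effective sets. The earlier results closest to ours are the following.
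\begin{itemize}
\item Hyland's Turing degree topologies realize the principal Turing ideals. Phoa \cite{phoa89} showed that $\D(j)=\PN$ only if $j\geq\neg\neg$.
\item Lee \cite[\S3.6.3]{lee11} proved that all arithmetical sets are effective in Pitts' example, the collection $\Pitts$ of cofinite sets.
\item Van Oosten \cite{vo14} showed that $\D(\Pitts)$ is the class $\HYP$ of hyperarithmetical sets. Kihara \cite{kih23} obtained the same class for the filter of sets of density one.
\item Kihara and Ng \cite[Theorems E and F]{kn26} proved that $\D(\G)=\HYP$ for every free $\Delta^1_1$ filter $\G$. They also proved that each set is effective in some filter, and that no filter makes all sets effective. They call $\D(\G)$ the Turing degree profile of $\G$.
\end{itemize}
We give exact descriptions for basic topologies, filters and ultrafilters, without definability assumptions.
\begin{itemize}
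\item The classes $\D(j)$ with $j<\neg\neg$ are exactly the countable Turing ideals, and basic topologies realize all of them. (Theorem \ref{thm:ideals}(a))
\item The classes $\D(\G)$ with $\G$ a free filter are exactly the countable ideals for hyperarithmetical reducibility, or \emph{hyperideals}. (Theorem \ref{thm:ideals}(b))
\item The classes $\D(\U)$ with $\U$ a free ultrafilter are exactly the $\Delta$-parts of the Spector classes on $\N$. In fact every Spector class is the least one closed under some free ultrafilter. (Theorem \ref{thm:ultra})
\item For every free filter $\G$ we determine the classes $\D(\G')$ where $\G'$ ranges over the images of $\G$ under permutations of $\N$. Unless $\G=\Pitts$, the answer depends only on the size of the Boolean algebra $\PN/\G$. (Theorem \ref{thm:copies})
\end{itemize}
For instance, some basic subtopos has exactly the arithmetical sets as its effective sets. Every free ultrafilter has a copy with profile $\HYP$ and another with profile $\Delta^1_2$. The density filter has copies with any prescribed countable hyperideal as profile.

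The third result strengthens, for $\N$, Harrington's theorem that every Spector class consists of the sets inductive in some monotone quantifier (see \cite{kec78} and \cite[Theorem 6.1]{wel18}). As in that theorem, the quantifier is used to signal that a number has entered a complete set. The difficulty is that an ultrafilter has to decide every set, and these decisions must not carry extra information. We make the signal set sparse, as in Post's simple set, and choose the ultrafilter to avoid sparse sets. Sacks' plus-one theorem \cite{sac74} is an earlier result of the same kind for type-2 objects, and Blass \cite{bla85} studied ultrafilters as such objects. Our construction for the first two results is related to the construction of quasi-minimal enumeration degrees; compare \cite[Theorem 8.8]{kp14}.

Chapter 1 collects the tools. Chapter 2 treats basic topologies and filters, Chapter 3 treats ultrafilters, and Chapter 4 treats the copies of a given filter.

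\subsection*{Prerequisites}
We use basic recursion theory and hyperarithmetical theory, as in \cite{sac90}. The few facts needed about $\Eff$ are stated in the Preliminaries.

\chapter*{Preliminaries}
\addcontentsline{toc}{chapter}{Preliminaries}

\section*{Notations and rules}
\begin{itemize}
\item Tuples, finite sequences and finite sets are coded as numbers, and relations are treated as sets of codes. The pairing $\la k,i\ra$ is a computable bijection, increasing in $i$. We write $R_z=\{n\mid R(z,n)\}$.
\item $\varphi_e$ is the $e$-th partial computable function, and $\chi_X(n)=1$ if $n\in X$, with $\chi_X(n)=0$ otherwise. Appending and prepending $a$ to a sequence $t$ are written $t\cons a$ and $a\cons t$.
\item A \defn{Turing ideal} is a non-empty subset of $\PN$ closed under $\oplus$ and downwards under $\leq_{\mathrm T}$. It is a \defn{hyperideal} if it contains every set that is $\Delta^1_1$ in one of its members.
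\item Filters are proper. A filter is \defn{free} if it includes $\Pitts$, or equivalently has empty intersection. (The other filters give the topology $\mathrm{id}$ \cite[\S3.3.1]{lee11}.) A set is \defn{$\G$-positive} if it meets every member of $\G$. The expression $\G a\,\psi(a)$ means $\{a\mid\psi(a)\}\in\G$.
\end{itemize}

\section*{Topologies on $\Eff$}
A topology is represented by a function $j:\PN\to\PN$. Its axioms supply partial computable functions $\ret$ and $\bind$ such that, for all $p,q\subseteq\N$:
\begin{itemize}
\item $\ret(y)\in j(p)$ whenever $y\in p$;
\item $\bind(z,e)\in j(q)$ whenever $z\in j(p)$ and $\varphi_e(y)\in j(q)$ for all $y\in p$.
\end{itemize}
We abbreviate $j(\{m\})$ to $j\{m\}$.

\begin{definition*}
A partial function $g:\N\rightharpoonup\N$ is \defn{effective} in $j$ if some partial computable $f$ satisfies $f(n)\in j\{g(n)\}$ for all $n$ in the domain of $g$. We call $f$ a \defn{witness}. We put $\D(j)=\{X\mid\chi_X\text{ is effective in }j\}$.
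\end{definition*}

Given a non-empty collection $\A\subseteq\PN$, let $L_\A(p)$ be the least set $q$ such that
\begin{itemize}
\item $\la0,y\ra\in q$ for all $y\in p$, and
\item $\la1,e\ra\in q$ whenever $\varphi_e$ is defined on some $A\in\A$ and maps it into $q$.
\end{itemize}
Each element of $L_\A(p)$ has an ordinal \defn{stage}, at which it first appears in this induction. We use the following known facts.
\begin{itemize}
\item[(F1)] $L_\A$ represents the basic topology of $\A$, and $L_\A\leq j$ if and only if $\bigcap_{A\in\A}j(A)\neq\emptyset$. (See \cite[Propositions 2.1 and 2.2]{lvo13}; the formula for $L_\A$ is due to Pitts \cite{pitts81}.)
\item[(F2)] $j<\neg\neg$ if and only if $j\{0\}\cap j\{1\}=\emptyset$. (Hyland and Pitts; see \cite[Proposition 3.1]{lvo13}.)
\item[(F3)] $X\in\D(j)$ if and only if $j$ lies above the Turing degree topology of $X$ \cite[\S3.4.3]{lee11}. So $\D(j)$ is closed downwards under $\leq_{\mathrm T}$, by \cite[Theorem 17.2]{hyl82}.
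\end{itemize}

\chapter{Collections, trees and Spector classes}

\section{Computing with a collection}
We begin with a form of Lee's joint intersection lemma \cite[\S3.5.1]{lee11}.

\begin{lemma}\label{lem:compare}
Let $\A,\B$ be non-empty collections.
\begin{itemize}
\item[(a)] If each member of $\A$ includes a member of $\B$, then $L_\A(p)\subseteq L_\B(p)$.
\item[(b)] If each member of $\A$ meets each member of $\B$, and $p\cap q=\emptyset$, then $L_\A(p)\cap L_\B(q)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $L_\B(p)$ is closed under the clauses defining $L_\A(p)$.

(b) Take $z$ in the intersection, of least stage in $L_\A(p)$. Since $p\cap q=\emptyset$, we have $z=\la1,e\ra$. So $\varphi_e$ maps some $A\in\A$ to elements of $L_\A(p)$ of lower stage, and maps some $B\in\B$ into $L_\B(q)$. For $a\in A\cap B$, the number $\varphi_e(a)$ contradicts the choice of $z$.
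\end{proof}

In particular, if any two members of $\A$ meet, then the sets $L_\A\{m\}$ are pairwise disjoint and $L_\A<\neg\neg$.

\begin{definition}
Let $\G$ be a filter. A \defn{$\G$-tree} is a non-empty tree $T\subseteq\N^*$ such that $\G a\,(t\cons a\in T)$ for all $t\in T$. A subset of $\N^\N$ is \defn{$\G$-large} if it contains all infinite branches of some $\G$-tree. For $x\in\N^\N$ we write $x^{[k]}(i)=x(\la k,i\ra)$.
\end{definition}

\begin{lemma}\label{lem:large}
Let $\G$ be a filter.
\begin{itemize}
\item[(a)] The large sets form a filter on $\N^\N$.
\item[(b)] The set $\{a\cons x\mid x\in S_a\}$ is large if and only if $\G a\,(S_a\text{ is large})$.
\item[(c)] If every $S_k$ is large, then so is $\{x\mid\forall k\ x^{[k]}\in S_k\}$.
\item[(d)] Let $\Phi_n:\N^\N\rightharpoonup\N$ be uniformly partial computable functionals. There is a computable $f$ such that $f(n)\in L_\G\{m\}$ whenever $\{x\mid\Phi_n(x)=m\}$ is large.
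\end{itemize}
\end{lemma}

\begin{proof}
(a) Every $\G$-tree has a branch, and an intersection of two $\G$-trees is a $\G$-tree. Part (b) is immediate.

(c) Take a $\G$-tree $T_k$ for each $S_k$. Consider the finite sequences whose $k$-th subsequence lies in $T_k$ for all $k$. They form a $\G$-tree, since extending a sequence by one entry extends just one of its subsequences.

(d) By the recursion theorem, define a total computable function $z$ as follows. If $\Phi_n$ outputs $y$ within $\len(t)$ steps, reading only $t$, let $z(n,t)=\la0,y\ra$. Otherwise let $z(n,t)=\la1,\lambda a.z(n,t\cons a)\ra$. Put $f(n)=z(n,())$.

Suppose that $\Phi_n$ has value $m$ on all branches of a $\G$-tree $T$. If $t\in T$ and $z(n,t)\notin L_\G\{m\}$, then the second case applies to $t$, and some $t\cons a\in T$ also has $z(n,t\cons a)\notin L_\G\{m\}$. So $f(n)\notin L_\G\{m\}$ would give a branch of $T$ on which $\Phi_n$ diverges.
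\end{proof}

\section{Spector classes}
The material of this section is standard \cite{mos74,kec78}. We include the short proofs.

\begin{definition}
A \defn{Spector class} is a class $\Gamma$ of relations on $\N$ with the following properties.
\begin{itemize}
\item It contains the computable relations and is closed under computable substitutions, $\wedge$, $\vee$ and the number quantifiers $\exists,\forall$.
\item It has a universal relation: some $W\in\Gamma$ has as its sections $W_e$ all the subsets of $\N$ in $\Gamma$.
\item Each $P\in\Gamma$ has a \defn{norm}. This is a map $n\mapsto|n|$ from $P$ to the ordinals such that, with $|n|=\infty$ for $n\notin P$, the relations ``$m\in P$ and $|m|\leq|n|$'' and ``$|m|<|n|$'' are in $\Gamma$.
\end{itemize}
The \defn{$\Delta$-part} of $\Gamma$ is $\Delta=\{X\subseteq\N\mid X,\N\setminus X\in\Gamma\}$. We call $\Gamma$ \defn{closed under} an ultrafilter $\U$ if $\{z\mid R_z\in\U\}\in\Gamma$ for all $R\in\Gamma$.
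\end{definition}

The classes $\Pi^1_1$ and $\Sigma^1_2$ are examples. Fix a Spector class $\Gamma$ for the rest of this section.

\begin{lemma}[Moschovakis]\label{lem:fix}
Let $\Psi:\PN\to\PN$ be monotone, and suppose that $\{(z,n)\mid n\in\Psi(R_z)\}\in\Gamma$ for all $R\in\Gamma$. Then the least fixed point of $\Psi$ is in $\Gamma$.
\end{lemma}

\begin{proof}
Take a norm on $W$, and write $\|n\|_z$ for the norm of the pair $(z,\la z,n\ra)$. By the hypothesis there is $e$ such that
\[
W_e=\big\{\la z,n\ra\ \big|\ n\in\Psi(\{m\mid\|m\|_z<\|n\|_z\})\big\}.
\]
Let $X=\{n\mid\la e,n\ra\in W_e\}$. Then $n\in X$ if and only if $n\in\Psi(\{m\mid\|m\|_e<\|n\|_e\})$. By induction on $\|n\|_e$, the set $X$ is included in the least fixed point. If $n\notin X$, then $\{m\mid\|m\|_e<\|n\|_e\}=X$, so $n\notin\Psi(X)$. Thus $\Psi(X)\subseteq X$, and $X$ is the least fixed point.
\end{proof}

The lemma applies to any operator defined by a formula built from relations in $\Gamma$ and positive occurrences of the set variable, using $\wedge,\vee,\exists,\forall$ and ultrafilters under which $\Gamma$ is closed.

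\begin{lemma}\label{lem:reduce}
Given $B_1,\ldots,B_l\in\Gamma$, there are pairwise disjoint $B_i'\subseteq B_i$ in $\Gamma$ with the same union.
\end{lemma}

\begin{proof}
Take a norm on $\{(n,i)\mid n\in B_i\}$. Put $n$ in $B_i'$ if $n\in B_i$ and $i$ is the least index minimizing the norm of $(n,i)$.
\end{proof}

\begin{lemma}\label{lem:codes}
There are a set $P\in\Gamma$, a well-ordering $\prec$ of $P$, and sets $D_p$ for $p\in P$, such that:
\begin{itemize}
\item[(a)] every set in $\Gamma$ is many-one reducible to $P$;
\item[(b)] $\{D_p\mid p\in P\}=\Delta$;
\item[(c)] the conjunction of ``$p\in P$'' with any one of ``$x\in D_p$'', ``$x\notin D_p$'', ``$r\prec p$'' and ``not $r\prec p$'' is in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:reduce} to the two relations $\{(\la e_0,e_1\ra,x)\mid x\in W_{e_i}\}$, $i=0,1$, obtaining disjoint relations $W^0,W^1$. Let
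\[
P=\{\la e,u\ra\mid W^0_e\cup W^1_e=\N\text{ and }u\in W\},\qquad D_{\la e,u\ra}=W^0_e.
\]
The coordinate $u$ gives (a). If $W_{e_0}$ and $W_{e_1}$ are complementary, then $W^i_{\la e_0,e_1\ra}=W_{e_i}$. This gives (b), and the part of (c) about $D_p$ is clear. Finally take a norm on $P$, and order $P$ first by norm and then by size. For $p\in P$, we have $r\prec p$ if and only if $|r|<|p|$, or $|r|\leq|p|$ and $r<p$. Its negation is equivalent to $|p|<|r|$, or $|p|\leq|r|$ and $p\leq r$.
\end{proof}

\chapter{Basic topologies and filters}

\section{Closure properties of the effective sets}
The second part of the next proposition is a relativization of van Oosten's argument \cite[Theorem 2.2]{vo14}.

\begin{proposition}\label{prop:necessary}
If $j<\neg\neg$, then $\D(j)$ is a countable Turing ideal. If moreover $L_{\Pitts}\leq j$, then $\D(j)$ is a hyperideal.
\end{proposition}

\begin{proof}
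By (F2), one computable function is a witness for at most one set, so $\D(j)$ is countable. It contains $\emptyset$ and is closed under $\oplus$, and so it is a Turing ideal by (F3).

Assume $L_{\Pitts}\leq j$, and let $Y$ be $\Delta^1_1$ in $X\in\D(j)$. By the Suslin-Kleene theorem, $Y$ has an $X$-computable Borel code. We use this in the following form. There is an $X$-computable well-founded tree $T$ with $\chi_Y(n)=v((n))$, where $v:\N^*\to\{0,1\}$ is defined by
\[
v(t)=1\iff t\in T\text{ and }v(t\cons k)=0\text{ for all }k.
\]
Let $d$ be a witness for $T$. By (F1), some $w$ lies in $j(\{k\mid k\geq m\})$ for all $m$. Iterating $\bind$ gives a partial computable function $\nu$ such that $\nu(z_0,\ldots,z_k)\in j\{1-\max_i b_i\}$ whenever $z_i\in j\{b_i\}$ and $b_i\in\{0,1\}$. By the recursion theorem, take $r$ with
\[
r(t)\simeq\bind\left(d(t),\ \lambda b.\begin{cases}\ret(0)&\text{if }b=0\\ \bind\big(w,\lambda k.\nu(r(t\cons0),\ldots,r(t\cons k))\big)&\text{if }b=1\end{cases}\right).
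\]
For $t\notin T$ we have $r(t)\in j\{0\}$. For $t\in T$ we have $v(t)=1-\max_{i\leq k}v(t\cons i)$ for all sufficiently large $k$. So $r(t)\in j\{v(t)\}$ by induction on $T$, and $Y\in\D(j)$.
\end{proof}

\section{Realizing a countable ideal}
We will store the members of an ideal in selected columns of a partial function. An element of a set in our collection will be a guess at this function. The columns are chosen so that no single program can use infinitely many of them.

\begin{definition}
Let $\Sigma$ be the set of eventually constant sequences $\sigma\in2^\N$, identified effectively with $\N$. For $(m,b)\in\N\times2$, let
\[
A_{m,b}=\{\sigma\in\Sigma\mid\sigma(m)=b\},\qquad B_{m,b}=\{\sigma\in A_{m,b}\mid\sigma\text{ is constant off }m\}.
\]
For non-empty $R\subseteq\N\times2$, let
\[
\A[R]=\{A_{m,b}\mid(m,b)\in R\},\qquad\B[R]=\{B_{m,b}\mid(m,b)\in R\},
\]
and let $\G[R]$ consist of the non-empty finite intersections of members of $\A[R]$. We call $R,R'$ \defn{compatible} if there is no $(m,b)\in R$ with $(m,1-b)\in R'$.
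\end{definition}

We treat two cases together. In the \defn{Turing case}, put $\C[R]=\A[R]$ and $\C^+[R]=\B[R]$. In the \defn{filter case}, put $\C[R]=\C^+[R]=\G[R]$.

\begin{lemma}\label{lem:three}
Let $R,R'\subseteq\N\times2$ be non-empty, and let $i\in\{0,1\}$.
\begin{itemize}
\item[(a)] If $R\subseteq R'$, then $L_{\C[R]}\{i\}\subseteq L_{\C^+[R']}\{i\}$.
\item[(b)] If $R,R'$ are compatible, then $L_{\C[R]}\{i\}\cap L_{\C^+[R']}\{1-i\}=\emptyset$.
\item[(c)] The set $L_{\C^+[R]}\{i\}$ is c.e.\ in $R$ in the Turing case, and $\Pi^1_1$ in $R$ in the filter case.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:compare}(a). For (b) we use Lemma \ref{lem:compare}(b). The set $A_{m,b}$ meets $B_{m',b'}$ unless $m=m'$ and $b\neq b'$. A member of $\G[R]$ and a member of $\G[R']$ are specified by two finite partial functions that agree on their common domain, and these have a common eventually constant extension.

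(c) Each $B_{m,b}$ has two elements, computable from $(m,b)$. So membership in $L_{\B[R]}\{i\}$ is witnessed by a finite tree. The set $L_{\G[R]}\{i\}$ is the least fixed point of a positive operator arithmetical in $R$.
\end{proof}

\begin{construction}\label{con:columns}
Let $\I=\{X_0,X_1,\ldots\}$ be a countable Turing ideal in the Turing case, and a countable hyperideal in the filter case. Take $X_0$ to be the set of even numbers. We define infinite computable sets $\N=C_0\supseteq C_1\supseteq\cdots$.

Given $C_e$, let $c_e=\min C_e$, and split $C_e\setminus\{c_e\}$ into infinite computable sets $C_e'$ and $C_e''$. Put
\begin{align*}
g_e&=\{(\la c_d,n\ra,\chi_{X_d}(n))\mid d\leq e,\ n\in\N\},\\
R_e&=g_e\cup\{(\la c,n\ra,b)\mid c\in C_e',\ n\in\N,\ b\in2\}.
\end{align*}
Let $C_{e+1}=C_e''$ if
\begin{equation}\label{eq:test}
\text{for all $n$, $\varphi_e(n)$ is defined and lies in $L_{\C^+[R_e]}\{0\}\cup L_{\C^+[R_e]}\{1\}$.}
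\end{equation}
Otherwise let $C_{e+1}=C_e'$. Finally let $g=\bigcup_eg_e$, which is the graph of a partial function. \emph{Then $\D(\C[g])=\I$.}
\end{construction}

\begin{proof}
The function $n\mapsto\la1,\lambda\sigma.\la0,\sigma(\la c_e,n\ra)\ra\ra$ is a witness for $X_e$. So $\I\subseteq\D(\C[g])$.

Conversely, let $\varphi_e$ be a witness for $Y\in\D(\C[g])$. If \eqref{eq:test} failed, all later columns $c_d$ would lie in $C_e'$. Then $g\subseteq R_e$, and Lemma \ref{lem:three}(a) would give \eqref{eq:test} after all. So \eqref{eq:test} holds, and all later columns lie in $C_e''$. Hence $g$ and $R_e$ are compatible. By \eqref{eq:test} and Lemma \ref{lem:three}(b),
\[
\chi_Y(n)=i\iff\varphi_e(n)\in L_{\C^+[R_e]}\{i\}\qquad(i=0,1).
\]
By Lemma \ref{lem:three}(c), $Y$ is computable in $R_e$ in the Turing case, and $\Delta^1_1$ in $R_e$ in the filter case. Since $R_e\leq_{\mathrm T}X_0\oplus\cdots\oplus X_e$, we get $Y\in\I$.
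\end{proof}

\begin{theorem}\label{thm:ideals}
Let $\I\subseteq\PN$.
\begin{itemize}
\item[(a)] The following are equivalent: $\I=\D(j)$ for some $j<\neg\neg$; $\I=\D(\A)$ for some collection $\A$ with the finite intersection property; $\I$ is a countable Turing ideal.
\item[(b)] The following are equivalent: $\I=\D(j)$ for some $j$ with $L_{\Pitts}\leq j<\neg\neg$; $\I=\D(\G)$ for some free filter $\G$; $\I$ is a countable hyperideal.
\end{itemize}
\end{theorem}

\begin{proof}
In both parts, the second condition implies the first by Lemma \ref{lem:compare} and (F2), and the first implies the third by Proposition \ref{prop:necessary}.

Assume the third condition and apply Construction \ref{con:columns}. As $g$ is single-valued, $\A[g]$ has the finite intersection property. This proves (a). In the filter case, $\G[g]$ is a filter base, and by Lemma \ref{lem:compare}(a) the filter it generates has the same effective sets. The function $g$ takes both values infinitely often, so it has no eventually constant extension. Hence this filter has empty intersection and is free.
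\end{proof}

\section{Definable filters}
In passing, we weaken the hypothesis $\Delta^1_1$ in the theorem of Kihara and Ng.

\begin{proposition}
If a free filter $\G$ is $\Sigma^1_1$ or $\Pi^1_1$, then $\D(\G)=\HYP$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:necessary} gives $\HYP\subseteq\D(\G)$. Let $\B=\G$ if $\G$ is $\Pi^1_1$, and otherwise let $\B$ consist of the $\G$-positive sets. Then $\B$ is $\Pi^1_1$, is closed upwards, includes $\G$, and each of its members meets each member of $\G$. For $R\in\Pi^1_1$, the condition $R_z\in\B$ is $\Pi^1_1$, being equivalent to $\forall Y(R_z\subseteq Y\Rightarrow Y\in\B)$. So each $L_\B\{i\}$ is $\Pi^1_1$ by Lemma \ref{lem:fix}. If $f$ is a witness for $X\in\D(\G)$, then by Lemma \ref{lem:compare} we have $\chi_X(n)=i$ if and only if $f(n)\in L_\B\{i\}$. Thus $X$ is $\Delta^1_1$.
\end{proof}

\chapter{Ultrafilters}

\section{Ranks and races}
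We adapt the classical method of stage comparison. We state it for filters, since Chapter 4 needs that generality.

\begin{definition}
A \defn{target} is a computable set $H\subseteq\N^*$ closed under extension. Let $[H]$ be the set of $x\in\N^\N$ with an initial segment in $H$, and let $H_a=\{t\mid a\cons t\in H\}$. For a filter $\G$, the \defn{rank} $|H|_\G$ is defined by the following recursion on ordinals $\xi$:
\[
|H|_\G\leq\xi\iff()\in H\ \text{ or }\ \G a\,(|H_a|_\G<\xi).
\]
If this holds for no $\xi$, the rank is $\infty$.
\end{definition}

The rank is $0$ exactly when $()\in H$. The sets $[H]$ are the $\Sigma^0_1$ subsets of $\N^\N$, uniformly in indices.

\begin{lemma}\label{lem:rank}
Let $\G$ be a filter and $\U$ an ultrafilter.
\begin{itemize}
\item[(a)] If $|H|_\G<\infty$, then $[H]$ is $\G$-large.
\item[(b)] If $|H|_\U=\infty$, then the complement of $[H]$ is $\U$-large.
\item[(c)] $|H\cup H'|_\U=\min(|H|_\U,|H'|_\U)$.
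\item[(d)] If no target has $\G$-rank equal to the ordinal $\xi$, then every $\G$-rank other than $\infty$ is below $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use induction on the rank and Lemma \ref{lem:large}(b).

(b) If $|H|_\U=\infty$, then $()\notin H$ and $\{a\mid|H_a|_\U<\infty\}\notin\U$. So $\U a\,(|H_a|_\U=\infty)$. Repeating this gives a $\U$-tree disjoint from $H$.

(c) Induction on $\xi$ shows that the two sides are $\leq\xi$ simultaneously, since a union of two sets is in $\U$ only if one of them is.

(d) Suppose that $H$ has the least ordinal rank above $\xi$. Then $|H_a|_\G<|H|_\G$ implies $|H_a|_\G<\xi$. So $|H|_\G\leq\xi$, a contradiction.
\end{proof}

\begin{definition}
The \defn{race} of $H$ against $H'$ along $x\in\N^\N$ ends at the least $i\geq0$, if there is one, such that
\[
(x(0),x(2),\ldots,x(2i-2))\in H\quad\text{or}\quad(x(1),x(3),\ldots,x(2i-1))\in H'.
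\]
The winner is $H$ if the first alternative holds at this $i$, and $H'$ otherwise.

Let $\xi$ be an ordinal or $\infty$. A filter $\G$ is \defn{decisive below} $\xi$ if, for every target $H$ and ordinal $\eta<\xi$, it contains either $\{a\mid|H_a|_\G<\eta\}$ or its complement.
\end{definition}

The winner is a partial computable functional of $x$, uniformly in indices of $H$ and $H'$. Ultrafilters are decisive below $\infty$.

\begin{lemma}\label{lem:race}
Let $\G$ be decisive below $\xi$, and write $|\cdot|$ for $\G$-rank. Consider the race of $H$ against $H'$.
\begin{itemize}
\item[(a)] If $|H|<\infty$, $|H|\leq\xi$ and $|H|\leq|H'|$, then $H$ wins on a $\G$-large set.
\item[(b)] If $|H'|<\xi$ and $|H'|<|H|$, then $H'$ wins on a $\G$-large set.
\end{itemize}
\end{lemma}

\begin{proof}
By decisiveness, any target $K$ satisfies
\begin{equation}\label{eq:keep}
\G a\,(|K_a|\geq\eta)\quad\text{whenever $\eta<\xi$ and $\eta<|K|$.}
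\end{equation}
If neither $H$ nor $H'$ contains $()$, their race along $a\cons b\cons x$ has the same outcome as the race of $H_a$ against $H'_b$ along $x$.

(a) We use induction on $|H|$. If $()\in H$, then $H$ wins at once. Otherwise $()\notin H'$ too, and $\G a\,(|H_a|<|H|)$. For each such $a$, \eqref{eq:keep} gives $\G b\,(|H_a|\leq|H'_b|)$. Apply the induction hypothesis and Lemma \ref{lem:large}(b).

(b) We use induction on $|H'|$. We have $()\notin H$, so if $()\in H'$ then $H'$ wins at once. Otherwise $\G a\,(|H_a|\geq|H'|)$ by \eqref{eq:keep}, and $\G b\,(|H'_b|<|H'|)$. Conclude as in (a).
\end{proof}

\section{The Spector class of an ultrafilter}
Let $\U$ be a free ultrafilter. Let $\Gamma_\U$ be the class of sets $\{n\mid S_n\text{ is $\U$-large}\}$, where $(S_n)$ is a uniformly $\Sigma^0_1$ sequence of subsets of $\N^\N$. By Lemma \ref{lem:rank}, the set $[H]$ is large if $|H|_\U<\infty$, and its complement is large otherwise.

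Part (a) below is an instance of the theory of inductive definitions with a monotone quantifier \cite{acz75,mos74}. Part (b) connects it with the subtopos.

\begin{proposition}\label{prop:spector}\mbox{}
\begin{itemize}
\item[(a)] $\Gamma_\U$ is the least Spector class closed under $\U$.
\item[(b)] A partial function is effective in $L_\U$ if and only if it has an extension with graph in $\Gamma_\U$. Hence $\D(\U)$ is the $\Delta$-part of $\Gamma_\U$.
\item[(c)] If $X\in\D(\U)$, there are uniformly partial computable functionals $\Phi_n$ such that each set $\{x\mid\Phi_n(x)=\chi_X(n)\}$ is $\U$-large.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The class contains the computable relations and is closed under computable substitutions and computable definitions by cases. A universal $\Sigma^0_1$ set gives a universal relation.

Let $(S_{n,k})$ be uniformly $\Sigma^0_1$. By Lemma \ref{lem:large}(c), applied to these sets or their complements as appropriate:
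\begin{itemize}
\item $\{x\mid\exists k\ x^{[k]}\in S_{n,k}\}$ is large if and only if some $S_{n,k}$ is large;
\item $\{x\mid\forall k\leq x^{[0]}(0)\ \ x^{[k+1]}\in S_{n,k}\}$ is large if and only if every $S_{n,k}$ is large.
\end{itemize}
The second statement uses that $\U$ is free. So $\Gamma_\U$ is closed under $\exists$ and $\forall$, and hence under $\vee$ and $\wedge$. It is closed under $\U$ by Lemma \ref{lem:large}(b).

Let $B=\{n\mid|H^n|_\U<\infty\}$ for uniformly computable targets $H^n$, and put $|n|=|H^n|_\U$. Race $H^m$ against $H^n$. If $m\in B$ and $|m|\leq|n|$, then $H^m$ wins on a large set. If $|n|<|m|$, then $H^n$ wins on a large set. In the remaining case both ranks are $\infty$. Interleaving $\U$-trees disjoint from $H^m$ and $H^n$ then shows that the race has no winner on a large set. The three conclusions are mutually exclusive, so each is equivalent to its hypothesis. Thus $|\cdot|$ is a norm.

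Finally, $n\in B$ if and only if $S(n,())$ holds, where $S$ is the least relation satisfying
\[
t\in H^n\ \vee\ \U a\,S(n,t\cons a)\ \Longrightarrow\ S(n,t).
\]
By Lemma \ref{lem:fix}, $B$ lies in every Spector class closed under $\U$.

(b) By (a) and Lemma \ref{lem:fix}, the relation $z\in L_\U\{m\}$ is in $\Gamma_\U$. By Lemma \ref{lem:compare}(b), it defines $m$ as a partial function of $z$. So if $f$ is a witness for $g$, then $\{(n,m)\mid f(n)\in L_\U\{m\}\}$ is the graph of an extension of $g$ and lies in $\Gamma_\U$.

Conversely, suppose that $g(n)=m$ if and only if $S_{n,m}$ is large, where $(S_{n,m})$ is uniformly $\Sigma^0_1$. Let $\Phi_n(x)$ search for an $m$ with $x^{[m]}\in S_{n,m}$ and output the first one found. Let $g(n)$ be defined. By Lemma \ref{lem:large}(c), there is a large set of $x$ for which $g(n)$ is the only such $m$. By Lemma \ref{lem:large}(d), $g$ is effective, and therefore so are its restrictions. This argument also proves (c).
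\end{proof}

\section{Every Spector class comes from an ultrafilter}
Fix a Spector class $\Gamma$ with $\Delta$-part $\Delta$, and take $P$, $\prec$ and $(D_p)$ from Lemma \ref{lem:codes}. Call a subset of $\N$ \defn{thin} if it has asymptotic density zero. The thin sets form a proper ideal containing the finite sets.

We first build an ultrafilter whose decisions about $\Gamma$-sets can be verified within $\Gamma$.

\begin{construction}\label{con:V}
Define sets $E_p$ for $p\in P$ by recursion along $\prec$. For finite $s\subseteq P$ write $E(s)=\bigcap_{r\in s}E_r$, with $E(\emptyset)=\N$. Let $E_p=D_p$ if $D_p\cap E(s)$ is non-thin for every finite set $s$ of predecessors of $p$. Otherwise let $E_p=\N\setminus D_p$. We claim the following.
\begin{itemize}
\item[(a)] No $E(s)$ is thin.
\item[(b)] The relations ``$p\in P$ and $x\in E_p$'' and ``$p\in P$ and $x\notin E_p$'' are in $\Gamma$.
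\item[(c)] There is a free ultrafilter $\V$ such that, for all $B\in\Gamma$,
\begin{equation}\label{eq:V}
B\in\V\iff E_p\subseteq B\text{ for some }p\in P.
\end{equation}
\item[(d)] $\Gamma$ is closed under $\V$, and no thin set in $\Gamma$ belongs to $\V$.
\end{itemize}
\end{construction}

\begin{proof}
(a) We use induction on the $\prec$-greatest element $p$ of $s$. The case $E_p=D_p$ is immediate. Otherwise $D_p\cap E(s_0)$ is thin for some finite $s_0$ below $p$. For any finite $s_1$ below $p$, the set $E(s_0\cup s_1)$ is not thin, and so $E(s_1)\setminus D_p$ is not thin.

(b) The statement $\chi_{E_p}(x)=i$ is uniformly arithmetical in $D_p$, the set of predecessors of $p$, and the family $(E_r)_{r\prec p}$. Write it with negations only in front of atomic formulas, and add the conjunct $p\in P$. Express the conditions on $D_p$ and $\prec$ by Lemma \ref{lem:codes}(c). Replace $y\in E_r$ and $y\notin E_r$ by $S(r,y,1)$ and $S(r,y,0)$.

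This defines a positive operator on relations $S$. Its value at $(p,x,i)$ depends only on the triples with first coordinate $\prec p$, and is correct if those are correct. By induction along $\prec$, its only fixed point is $\{(p,x,\chi_{E_p}(x))\mid p\in P,\ x\in\N\}$. Apply Lemma \ref{lem:fix}.

(c) By (a), the family $\{E_p\mid p\in P\}$ is an ultrafilter of the Boolean algebra $\Delta$, and it contains the cofinite sets. Adjoin to it the complements of all $B\in\Gamma$ that include no $E_p$. We show that the resulting family has the finite intersection property.

Otherwise $E_p\subseteq B_1\cup\cdots\cup B_l$, where the $B_i\in\Gamma$ include no $E_r$. By Lemma \ref{lem:reduce}, we can partition $E_p$ into sets $B_i'\subseteq B_i$ in $\Gamma$. The complement of $B_i'$ is the union of $\N\setminus E_p$ and the other pieces, so $B_i'\in\Delta$. Hence some $B_i'$ is an $E_r$, a contradiction. Any ultrafilter $\V$ extending the enlarged family satisfies \eqref{eq:V}.

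(d) This follows from \eqref{eq:V}, (a) and (b).
\end{proof}

Next we build a set that is complete for $\Gamma$ and lies outside $\V$, but meets every $E(s)$ at an early stage.

\begin{construction}\label{con:A}
For finite $s\subseteq P$, with code $\#s$, let $x_s$ be the least element of $E(s)$ that exceeds $2^{\#s}$ and is not a power of $2$. It exists because $E(s)$ is not thin. For $p\in P$ put
\[
A_p=\{2^r\mid r\preceq p\}\cup\{x_s\mid r\preceq p\text{ for all }r\in s\},\qquad A=\bigcup_{p\in P}A_p.
\]
For $n\in A$, let $\tau(n)$ be the $\prec$-least $p$ with $n\in A_p$. For $p\in P$ define $c_p:\N\to\N$ by
\[
c_p(k)=x_{\{r\,\mid\,r\prec p\text{ and }r\leq k\}}.
\]
Finally define ultrafilters, possibly principal, by
\[
\U_n=\begin{cases}\{Y\mid c_{\tau(n)}^{-1}(Y)\in\V\}&\text{if }n\in A,\\ \V&\text{if }n\notin A.\end{cases}
\]
We claim the following.
\begin{itemize}
\item[(a)] We have $A\in\Gamma$ and $A\notin\V$, and every set in $\Gamma$ is many-one reducible to $A$.
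\item[(b)] $A$ is the least fixed point of $\Psi(Y)=\{x_\emptyset\}\cup\{n\mid Y\in\U_n\}$.
\item[(c)] For every $R\in\Gamma$, the relation $\{(n,z)\mid R_z\in\U_n\}$ is in $\Gamma$.
\end{itemize}
\end{construction}

\begin{proof}
By Construction \ref{con:V}(b), the graph of $s\mapsto x_s$ is in $\Gamma$. Using Lemma \ref{lem:codes}(c), the relations ``$p\in P$ and $n\in A_p$'' and ``$p\in P$ and $n\notin A_p$'' are then in $\Gamma$. So are the graphs of $\tau$ and of $(p,k)\mapsto c_p(k)$.

(a) It follows that $A\in\Gamma$. Since $x_s>2^{\#s}$, the set $A$ has at most $2(1+\log_2n)$ elements below $n$, for $n\geq1$. So it is thin, and $A\notin\V$. Also $r\in P$ if and only if $2^r\in A$.

(b) We have $x_\emptyset\in A$, and if $n\notin A$ then $A\notin\V=\U_n$. So $\Psi(A)\subseteq A$. Now let $\Psi(Y)\subseteq Y$. We show $n\in Y$ for all $n\in A$, by induction on $p=\tau(n)$. The range of $c_p$ is included in $\{x_\emptyset\}\cup\bigcup_{r\prec p}A_r$, which is included in $Y$ by the induction hypothesis. So $Y\in\U_n$, and hence $n\in Y$.

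(c) We show that for $B\in\Gamma$, the condition $B\in\U_n$ is equivalent to
\begin{equation}\label{eq:Un}
\exists p\,\big[\tau(n)=p\ \wedge\ c_p^{-1}(B)\in\V\big]\quad\vee\quad\exists r\,\big[r\in P\ \wedge\ n\notin A_r\ \wedge\ E_r\subseteq B\big].
\end{equation}
If $n\notin A$, the first disjunct is false, and the second says $B\in\V$ by \eqref{eq:V}.

If $n\in A$, the first disjunct says $B\in\U_n$. It remains to see that the second implies $B\in\U_n$. If $r\in P$ and $n\notin A_r$, then $r\prec\tau(n)$. So $c_{\tau(n)}(k)\in E_r$ for all $k\geq r$. As $\V$ is free, this gives $E_r\in\U_n$.

With $B=R_z$, formula \eqref{eq:Un} defines a relation in $\Gamma$, because $\Gamma$ is closed under $\V$.
\end{proof}

\begin{theorem}\label{thm:ultra}
Every Spector class is $\Gamma_\U$ for some free ultrafilter $\U$. The classes $\D(\U)$, for $\U$ a free ultrafilter, are exactly the $\Delta$-parts of Spector classes.
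\end{theorem}

\begin{proof}
Given $\Gamma$, take $\V$ and $(\U_n)$ as above. Define $\U$ on $\N^*$, identified effectively with $\N$, by
\[
Y\in\U\iff\V k\ \U_0y_0\cdots\U_{k-1}y_{k-1}\ \big[(y_0,\ldots,y_{k-1})\in Y\big].
\]
Each of these quantifiers commutes with the Boolean operations, so $\U$ is an ultrafilter. It contains $\{t\mid\len(t)>n\}$ for each $n$, so it is free.

Given $R\in\Gamma$, let $S$ be the least relation satisfying
\[
\big[\len(t)=k\wedge R(z,t)\big]\vee\big[\len(t)<k\wedge\U_{\len(t)}y\ S(z,k,t\cons y)\big]\ \Longrightarrow\ S(z,k,t).
\]
Then $S\in\Gamma$ by Construction \ref{con:A}(c) and Lemma \ref{lem:fix}. Also $R_z\in\U$ if and only if $\V k\,S(z,k,())$. So $\Gamma$ is closed under $\U$, and $\Gamma_\U\subseteq\Gamma$ by Proposition \ref{prop:spector}(a).

For the converse, observe that
\[
Y\in\U_n\iff\{t\mid\len(t)>n\text{ and }t(n)\in Y\}\in\U.
\]
So the operator $\Psi$ of Construction \ref{con:A}(b) satisfies the hypothesis of Lemma \ref{lem:fix} for the Spector class $\Gamma_\U$. Hence $A\in\Gamma_\U$, and $\Gamma\subseteq\Gamma_\U$ by Construction \ref{con:A}(a).

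The second assertion now follows from Proposition \ref{prop:spector}.
\end{proof}

\section{Comparison to filters}
Ultrafilters realize strictly fewer classes than filters do. Let $T^Y_e$ be the $e$-th tree primitive recursive in $Y$, and take $Y^+=\{e\mid T_e^Y\text{ is well-founded}\}$ as the hyperjump of $Y$. Put $O_0=\emptyset$ and $O_{n+1}=O_n^+$.

\begin{proposition}\label{prop:strict}
The countable hyperideal $\I=\{X\mid X\text{ is $\Delta^1_1$ in some }O_n\}$ is not an intersection of $\Delta$-parts of Spector classes.
\end{proposition}

\begin{proof}
Since $O_{n+1}$ is not $\Delta^1_1$ in $O_n$, we have $\bigoplus_nO_n\notin\I$. We show that this set lies in every $\Delta$-part $\Delta\supseteq\I$. Use the notation of Lemma \ref{lem:codes}. Let $J(p,q)$ say that $p,q\in P$ and that, for each $e$, either
\begin{itemize}
\item $e\in D_q$ and $T_e^{D_p}$ is well-founded, or
\item $e\notin D_q$ and some $D_r$ is the graph of a branch of $T_e^{D_p}$.
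\end{itemize}
Well-foundedness is given by a positive induction, so $J\in\Gamma$ by Lemma \ref{lem:fix}. Clearly $J(p,q)$ implies $D_q=D_p^+$. The converse holds when $D_p=O_n$, since an ill-founded $T_e^{O_n}$ has a branch computable in $O_{n+1}$.

Hence $e\in O_n$ if and only if there are $p_0,\ldots,p_n\in P$ with $D_{p_0}=\emptyset$, with $J(p_i,p_{i+1})$ for $i<n$, and with $e\in D_{p_n}$. The same formula with $e\notin D_{p_n}$ defines $e\notin O_n$. Both are in $\Gamma$.
\end{proof}

\chapter{The copies of a filter}
A \defn{copy} of a filter is its image under a permutation of $\N$, which need not be computable. We determine the effective sets of the copies of any free filter.

\section{Transfer between filters}

\begin{lemma}\label{lem:transfer}
Let $\G$ be a free filter.
\begin{itemize}
\item[(a)] There are pairwise disjoint infinite sets $B_0,B_1,\ldots$ with the following property. If a free filter $\G'$ contains $\bigcup_iB_i$, and every $B_i$ is $\G'$-positive, then $\D(\G')=\D(\G)$.
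\item[(b)] If $\G$ is an ultrafilter, there is an infinite set $B$ such that $\D(\G')=\D(\G)$ for every free filter $\G'$ containing $B$.
\end{itemize}
Both properties persist if the sets are replaced by infinite subsets.
\end{lemma}

\begin{proof}
For each $m$ and each $\la1,e\ra\in L_\G\{m\}$, choose a member of $\G$ that $\varphi_e$ maps to elements of $L_\G\{m\}$ of lower stage. Let $A_0\supseteq A_1\supseteq\cdots$ be members of $\G$ such that each chosen set includes some $A_k$.

For each $m$ and each $\la1,e\ra\notin L_\G\{m\}$, consider the set of $a$ for which $\varphi_e(a)$ is undefined or lies outside $L_\G\{m\}$. It is $\G$-positive. List these sets as $N_0,N_1,\ldots$.

Suppose that a filter $\G'$ contains all $A_k$, and that all $N_i$ are $\G'$-positive. Then $L_\G\{m\}\subseteq L_{\G'}\{m\}$, by induction on stages. Also $L_\G\{m\}$ is closed under the clauses defining $L_{\G'}\{m\}$. So the two sets are equal, and $\D(\G')=\D(\G)$.

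Each $N_i\cap A_l$ is infinite, so we can pick pairwise distinct numbers $b_{i,k}\in N_i\cap A_{i+k}$. Let $B_i=\{b_{i,k}\mid k\in\N\}$ and $B=\bigcup_iB_i$. Then $B_i\subseteq N_i$, and $B\setminus A_l$ is finite for each $l$. This proves (a).

If $\G$ is an ultrafilter, then $N_i\in\G$, so we may arrange that $A_i\subseteq N_i$. A free filter containing $B$ then contains all $A_k$ and all $N_i$. This proves (b). The last assertion is immediate.
\end{proof}

\begin{corollary}
Every countable hyperideal is $\D(\{Y\mid B\setminus Y\text{ is finite}\})$ for some infinite set $B$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:ideals}(b) with Lemma \ref{lem:transfer}(a), taking $B=\bigcup_iB_i$.
\end{proof}

\section{Finite intersections of ultrafilters}

\begin{lemma}\label{lem:merge}
Let $\G=\G'\cap\G''$, where $\G',\G''$ are filters. Suppose that some $S\in\D(\G)$ satisfies $S\in\G'$ and $\N\setminus S\in\G''$. Then $\D(\G')\cap\D(\G'')\subseteq\D(\G)$.
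\end{lemma}

\begin{proof}
Let $d$ be a witness for $S$ in $L_\G$. We define a partial computable $\mu(z',z'')$ by the recursion theorem. If one of $z',z''$ has the form $\la0,y\ra$, then $\mu$ returns the first such argument. If $z'=\la1,e'\ra$ and $z''=\la1,e''\ra$, it returns
\[
\left\la1,\ \lambda a.\bind\left(d(a),\ \lambda b.\begin{cases}\mu(\varphi_{e'}(a),z'')&\text{if }b=1\\ \mu(z',\varphi_{e''}(a))&\text{if }b=0\end{cases}\right)\right\ra.
\]
We show that $z'\in L_{\G'}\{m\}$ and $z''\in L_{\G''}\{m\}$ imply $\mu(z',z'')\in L_\G\{m\}$, by lexicographic induction on the two stages. Only the displayed case needs an argument. Take $A'\in\G'$ and $A''\in\G''$ on which $\varphi_{e'}$ and $\varphi_{e''}$ respectively give elements of lower stage. The set $(A'\cap S)\cup(A''\setminus S)$ belongs to $\G$. By the induction hypothesis, the displayed function of $a$ maps it into $L_\G\{m\}$.

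So if $f',f''$ are witnesses for a set in $L_{\G'}$ and $L_{\G''}$, then $n\mapsto\mu(f'(n),f''(n))$ is a witness for it in $L_\G$.
\end{proof}

\begin{proposition}\label{prop:finite}
For free ultrafilters $\U_1,\ldots,\U_k$, we have
\[
\D(\U_1\cap\cdots\cap\U_k)=\D(\U_1)\cap\cdots\cap\D(\U_k).
\]
\end{proposition}

\begin{proof}
Write $\G=\bigcap_i\U_i$. Lemma \ref{lem:compare}(a) gives `$\subseteq$'. We prove `$\supseteq$' by induction on $k$, the case $k=1$ being trivial.

Let $\xi$ be the least ordinal for which, for some target $H$, the filter $\G$ contains neither $S=\{a\mid|H_a|_\G<\xi\}$ nor its complement. If there is none, let $\xi=\infty$. Then $\xi>0$, and $\G$ is decisive below $\xi$. For all targets $K$, all $i$ and all ordinals $\eta\leq\xi$, we have
\begin{equation}\label{eq:agree}
|K|_\G<\eta\iff|K|_{\U_i}<\eta.
\end{equation}
This follows by induction on $\eta$. At a successor step, we use that if $\G$ contains a set or its complement, then the set is in $\G$ exactly when it is in $\U_i$.

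\emph{Case 1: $\xi=\infty$, or for some $i$ no target has $\U_i$-rank $\xi$.} Fix such an $i$, or any $i$ if $\xi=\infty$. By Lemma \ref{lem:rank}(d) and \eqref{eq:agree}, every target of ordinal $\U_i$-rank has ordinal $\G$-rank. So every $\U_i$-large $\Sigma^0_1$ set is $\G$-large. Proposition \ref{prop:spector}(c) and Lemma \ref{lem:large}(d) now give $\D(\U_i)\subseteq\D(\G)$.

\emph{Case 2: $\xi$ is an ordinal, and for each $i$ some target $Z^i$ has $\U_i$-rank $\xi$.} By \eqref{eq:agree}, every $Z^i$ has rank at least $\xi$ for each of the ultrafilters. So by Lemma \ref{lem:rank}(c), the target $Z=\bigcup_iZ^i$ has rank exactly $\xi$ for each of them. Using \eqref{eq:agree} again, we get $|Z|_\G\geq\xi$, and $\{a\mid|Z_a|_\G<\xi\}$ belongs to every $\U_i$. Hence $|Z|_\G=\xi$.

Take $H$ and $S$ as in the definition of $\xi$, and race $Z$ against $H_a$. By Lemma \ref{lem:race}, $H_a$ wins on a $\G$-large set if $a\in S$, and $Z$ does if $a\notin S$. So $S\in\D(\G)$ by Lemma \ref{lem:large}(d).

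The set $S$ belongs to some but not all of the $\U_i$. Let $\G'$ be the intersection of those containing $S$, and $\G''$ the intersection of the others. By the induction hypothesis and Lemma \ref{lem:merge},
\[
\bigcap_i\D(\U_i)=\D(\G')\cap\D(\G'')\subseteq\D(\G).\qedhere
\]
\end{proof}

\section{The classification}

\begin{theorem}\label{thm:copies}
Let $\G$ be a free filter. As $\G'$ ranges over the copies of $\G$, the classes $\D(\G')$ are exactly the following.
\begin{itemize}
\item[(a)] If $\G=\Pitts$: the single class $\HYP$.
\item[(b)] If $\PN/\G$ is finite with $k$ atoms: all classes $\Delta_1\cap\cdots\cap\Delta_k$, where the $\Delta_i$ are $\Delta$-parts of Spector classes, not necessarily distinct.
\item[(c)] In all other cases: all countable hyperideals.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The only copy of $\Pitts$ is $\Pitts$, so this is van Oosten's theorem.

(b) The filter $\G$ is an intersection of $k$ distinct free ultrafilters $\U_1,\ldots,\U_k$. The same holds for each copy, so by Propositions \ref{prop:spector} and \ref{prop:finite} each $\D(\G')$ has the stated form.

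Conversely, let $\Delta_1,\ldots,\Delta_k$ be given. By Theorem \ref{thm:ultra} and Lemma \ref{lem:transfer}(b), there are infinite sets $B_1,\ldots,B_k$ such that every free ultrafilter containing $B_i$ has $\Delta_i$ as its class of effective sets. Shrink them to be pairwise disjoint with co-infinite union. Choose pairwise disjoint $M_i\in\U_i$, also with co-infinite union. Some permutation maps each $M_i$ onto $B_i$. By Proposition \ref{prop:finite}, the resulting copy $\G'$ has $\D(\G')=\bigcap_i\Delta_i$.

(c) Each $\D(\G')$ is a countable hyperideal by Theorem \ref{thm:ideals}(b). Conversely, let $\I$ be a countable hyperideal. Choose a free filter whose class of effective sets is $\I$, and take sets $B_i$ for it from Lemma \ref{lem:transfer}(a), shrunk to have co-infinite union.

Since $\G\neq\Pitts$, it has a co-infinite member $M$. The infinite Boolean algebra $\PN/\G$ has an infinite family of pairwise disjoint non-zero elements. So $M$ can be partitioned into $\G$-positive sets $M_0,M_1,\ldots$, and these are infinite. Some permutation maps each $M_i$ onto $B_i$. The resulting copy $\G'$ contains $\bigcup_iB_i$, and each $B_i$ is $\G'$-positive. Hence $\D(\G')=\I$.
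\end{proof}

By Proposition \ref{prop:strict}, each family in (b) is strictly smaller than the family in (c). We have not compared the families in (b) with one another.

\begin{openquiz}
Does the family of classes in Theorem \ref{thm:copies}(b) grow strictly with $k$?
\end{openquiz}

\end{document}
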